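\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\ks}{\boldsymbol{\xi}}
\newcommand{\cAu}{\underline{\mathcal A}}
\newcommand{\au}{\underline{\alpha}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}

\begin{document}
\title{\large\bf Wavefront Sets and Asymptotic Correlation Spectra:\\
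A Short Proof of Verch's Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract:} The asymptotic correlation spectrum is Verch's
substitute for the wavefront set in the operator algebraic approach to
quantum field theory. His comparison theorem says that it contains the
wavefront sets of the $n$-point distributions of every Wightman field
affiliated to the local algebras. We give a short proof under the
original assumptions. Its basis is an inequality: if each factor in a
product of $n$ field operators is cut off at absolute value $1$, the
error is bounded by products of $n+1$ field operators. We also give
brief proofs of Verch's upper bound for the asymptotic correlation
spectrum and of his theorem on scaling limits.}

\section{Introduction}

Since the work of Radzikowski \cite{Rad} and of Brunetti, Fredenhagen
and K\"ohler \cite{BFK}, wavefront sets of $n$-point distributions have
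served as a local expression of the positivity of energy. They refer to
a choice of pointlike fields, whereas a theory in the operator algebraic
setting is given by algebras $\cA(\cO)$ of bounded operators. For a
functional $\varphi$ on such algebras, Verch \cite{V1} defined the
asymptotic correlation spectrum $ACS^n(\varphi)$. The theorem that links
the two notions \cite[Thm.~5.1]{V1} is
\begin{equation}\label{main}
 WF(\varphi_n)\subset ACS^n(\varphi),
\end{equation}
where $\varphi_n$ is the $n$-point distribution of any affiliated field.
It requires neither locality nor the spectrum condition, and the field
need not be essentially selfadjoint or satisfy energy bounds. Our
purpose is to simplify the proof of \eqref{main} in this generality.

The plan of the proof in \cite{V1}, which we retain, is to smear the
field over a very small region and to replace the resulting operator by
a bounded one. The difficulty lies in products: the error made in one
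factor is multiplied by the large norms of the other approximants. In
\cite[Lemma 5.2]{V1} this is overcome by an induction over the number of
factors. It gives each approximant
$(1+\la^{p_j}\Phi(f)^2)^{-1}\Phi(f)$ its own exponent $p_j$, large
enough to compensate for the factors to its left. The conclusion is then
drawn from a separately proved description of the wavefront set by
families of test-functions \cite[Prop.~2.1]{V1}. The subject is
continued in \cite{SV,V2}, but we know of no later proof of \eqref{main}
by a different argument. The closest related result is Bostelmann's
\cite[Lemma 3.5]{Bos}, in the setting of Fredenhagen and Hertel
\cite{FH}. There a single field obeying polynomial energy bounds is
approximated by smearing it and taking a bounded function in its polar
decomposition.

We shall use the polar decomposition to discard the part of $\Phi(f)$ on
which $|\Phi(f)|>1$. What remains is a contraction $T(f)$ that agrees
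with $\Phi(f)$ to {\em infinite} order at $f=0$. A telescoping sum and
Chebyshev's inequality then give
$$
 \|\Phi(f_1)\cdots\Phi(f_n)\psi-T(f_1)\cdots T(f_n)\psi\|
 \le\sum_{j=1}^n\|\Phi(f_j)^{j+1}\Phi(f_{j+1})\cdots\Phi(f_n)\psi\|.
$$
The tools are classical; the point is that every term on the right has
degree $n+1$. Multiplying all test-functions by one small number
therefore makes the error negligible against the product of degree $n$.
This removes the induction and its hierarchy of exponents. The result
can be inserted directly into the definition of the wavefront set, so
that \cite[Prop.~2.1]{V1} is not needed either.

Section 2 contains the definitions, and Section 3 the complete proof of
\eqref{main}. Section 4 is independent of Section 3 and treats two
further results, Proposition 4.1 and Theorem 4.4 of \cite{V1}. Section 5
is a summary. No result of \cite{V1} is used in any of the proofs.

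\section{Wavefront sets and asymptotic correlation spectra}

{\it Notation.} For a test-function $f$ we put $\tau_yf=f(\,\cdot-y)$,
$\widehat f(k)=\int e^{-ik\cdot y}f(y)\,dy$ and
$\|f\|_s=\max_{|\beta|\le s}\sup|\partial^\beta f|$. The dot is the
Euclidean scalar product. Bold letters denote $n$-tuples of vectors in
$\bR^d$. For $h\in\cD(\bR^{dn})$ and $\la>0$ we write
$$
 h_{\la,\kk}(\yy):=e^{-i\la^{-1}\kk\cdot\yy}\,h(\yy).
$$
The symbol $O^\infty(\la)$ means $O(\la^N)$ as $\la\to0$ for every
$N\in\bN$.

Let $u\in\cD'(\bR^{dn})$ and $\ks\neq0$. By definition,
$(\xx;\ks)\notin WF(u)$ if there are $h\in\cD(\bR^{dn})$ with $h(0)=1$
and an open neighbourhood $V$ of $\ks$ such that
\begin{equation}\label{WF}
 \sup_{\kk\in V}|u(\tau_{\xx}h_{\la,\kk})|=O^\infty(\la).
\end{equation}
Indeed, the modulus here is $|\widehat{\chi u}(\la^{-1}\kk)|$ for the
cut-off function $\chi=\tau_{\xx}h$.

Next, let $\cO\mapsto\cA(\cO)$ be an inclusion-preserving assignment of
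$C^*$-algebras to the open double cones in $\bR^d$, $d\ge2$, and let
$\cA$ be the $C^*$-algebra they generate. The translations are to act by
automorphisms with $\alpha_y(\cA(\cO))=\cA(\cO+y)$. Their continuity
will be specified in each case below, and will make the integrands in
\eqref{ACS} continuous. A {\em testing family at $x\in\bR^d$} is a
norm-bounded family $(A_\la)_{\la>0}$ that vanishes for large $\la$ and
satisfies $A_\la\in\cA(\la\cO+x)$ for some fixed double cone $\cO$.

\begin{Dfn}[{\cite[Def.~3.1]{V1}}]
Let $\varphi$ be a continuous linear functional on $\cA$. A point
$(\xx;\ks)\in\bR^{dn}\times(\bR^{dn}\setminus\{0\})$ lies outside
$ACS^n(\varphi)$ precisely if there are $h\in\cD(\bR^{dn})$ with
$h(0)=1$ and an open neighbourhood $V$ of $\ks$ such that
\begin{equation}\label{ACS}
 \sup_{\kk\in V}\Big|\int h_{\la,\kk}(\yy)\,
 \varphi\big(\alpha_{y_1}(A^{(1)}_\la)\cdots
 \alpha_{y_n}(A^{(n)}_\la)\big)\,d\yy\Big|=O^\infty(\la)
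\end{equation}
for all testing families $(A^{(j)}_\la)$ at $x_j$, $j=1,\dots,n$.
\end{Dfn}

\section{Comparison with Wightman distributions}

We adopt the assumptions of \cite[Sec.~5]{V1}. The $\cA(\cO)$ are von
Neumann algebras on a Hilbert space $\cH$, and
$\alpha_y=U(y)\,\cdot\,U(-y)$ for a weakly continuous unitary
representation $U$ of $\bR^d$. The field is a linear map
$f\mapsto\Phi(f)$ from $\cD(\bR^d)$ to operators on a common dense
invariant domain $D$, with the following properties.
\begin{itemize}
\item[(i)] $\Phi(\overline f)\subset\Phi(f)^*$, and
$f\mapsto\langle\psi',\Phi(f)\psi\rangle$ is a distribution for all
$\psi,\psi'\in D$.
\item[(ii)] $U(y)D\subset D$ and $U(y)\Phi(f)U(-y)=\Phi(\tau_yf)$.
\item[(iii)] Let $I_f|\Phi(f)|$ be the polar decomposition of the
closure of $\Phi(f)$, and $E_f$ the spectral measure of $|\Phi(f)|$.
If $\supp f\subset\cO$, then $I_f$ and the values of $E_f$ belong to
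$\cA(\cO)$.
\end{itemize}
Fix $\psi,\psi'\in D$ and put
$$
 \varphi(A):=\langle\psi',A\psi\rangle,\qquad
 \varphi_n(f_1\otimes\cdots\otimes f_n):=
 \langle\psi',\Phi(f_1)\cdots\Phi(f_n)\psi\rangle.
$$
By (i) the last expression is continuous in each $f_j$, so it defines a
distribution $\varphi_n\in\cD'(\bR^{dn})$ by the kernel theorem. Like
every distribution, it has finite order on each compact set.

\begin{Thm}[Verch]\label{thm}
For every $n\in\bN$ one has $WF(\varphi_n)\subset ACS^n(\varphi)$.
\end{Thm}

For real $f\in\cD(\bR^d)$ define
$$
 T(f):=I_f\,|\Phi(f)|\,E_f([0,1]).
$$
Then $\|T(f)\|\le1$. By (iii), $T(f)\in\cA(\cO)$ if $\supp f\subset\cO$.
By (ii) and the uniqueness of the polar decomposition,
$\alpha_y(T(f))=T(\tau_yf)$.

\begin{Lemma}\label{lem}
Given $n\in\bN$ and a compact $K\subset\bR^d$, there are $C$ and $s$
such that
$$
 \|\Phi(f_1)\cdots\Phi(f_n)\psi-T(f_1)\cdots T(f_n)\psi\|
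 \le C\max_j\|f_j\|_s^{\,n+1}
$$
for all real test-functions $f_1,\dots,f_n$ supported in $K$.
\end{Lemma}

\begin{proof}
For real $f$, the operators $|\Phi(f)|^2$ and $\Phi(f)^2$ coincide on
the invariant domain $D$, by (i). Hence for $\eta\in D$ and every
integer $p\ge1$,
\begin{equation}\label{cheb}
 \|(\Phi(f)-T(f))\eta\|^2
 =\int_{(1,\infty)}\mu^2\,d\langle\eta,E_f(\mu)\eta\rangle
 \le\langle\eta,|\Phi(f)|^{2p}\eta\rangle=\|\Phi(f)^p\eta\|^2.
\end{equation}
With $\Phi_j=\Phi(f_j)$ and $T_j=T(f_j)$, the vector to be estimated is
$$
 \sum_{j=1}^nT_1\cdots T_{j-1}\,(\Phi_j-T_j)\,\Phi_{j+1}\cdots\Phi_n\psi.
$$
By \eqref{cheb} with $p=j+1$, the $j$-th term has norm at most
$\|\Phi_j^{\,j+1}\Phi_{j+1}\cdots\Phi_n\psi\|$. This contains exactly
$n+1$ field operators. Its square is therefore a value of the
$(2n+2)$-point distribution of $\psi$, and we take $s$ to be the order
of that distribution on $K^{2n+2}$.
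\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $(\xx;\ks)\notin ACS^n(\varphi)$, and take $h$ and a bounded $V$ as
in \eqref{ACS}. We show that $\varphi_n$ satisfies \eqref{WF} with the
same $h$ and $V$. Fix a double cone $\cO\ni0$ and
$0\le\rho\in\cD(\cO)$ with $\int\rho=1$. Put
$$
 \rho_\eps:=\eps^{-d}\rho(\,\cdot\,/\eps),\qquad
 u:=\varphi_n\circ\tau_{\xx},\qquad
 u_\eps(\yy):=u(\tau_{\yy}\rho_\eps^{\otimes n}).
$$
Below, $0<\eps\le\la\le1$, $t>0$ and $\kk\in V$, and the constants
depend on none of these.

Let $r$ be the order of $u$ on $\supp h+\overline{\cO}^{\,n}$, and let
$F=h_{\la,\kk}$. Since $\int Fu_\eps\,d\yy=u(F*\rho_\eps^{\otimes n})$,
the mean value theorem gives
\begin{equation}\label{smear}
 \Big|u(F)-\int Fu_\eps\,d\yy\Big|
 \le C\|F-F*\rho_\eps^{\otimes n}\|_r
 \le C'\eps\|F\|_{r+1}\le C''\eps\la^{-r-1}.
\end{equation}

Now consider the contractions
$A^{(j)}:=T(t\,\tau_{x_j}\rho_\eps)\in\cA(\la\cO+x_j)$. Apply Lemma
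\ref{lem} to $f_j=t\,\tau_{x_j+y_j}\rho_\eps$, for which
$\|f_j\|_s\le t\eps^{-d-s}\|\rho\|_s$, and divide by $t^n$. With
$m=(n+1)(d+s)$ we get, uniformly for $\yy\in\supp h$,
\begin{equation}\label{cut}
 \big|u_\eps(\yy)-t^{-n}\varphi\big(\alpha_{y_1}(A^{(1)})\cdots
 \alpha_{y_n}(A^{(n)})\big)\big|\le Ct\eps^{-m}.
\end{equation}

Given $N\in\bN$, choose $\eps=\la^{N+r+1}$ and $t=\la^N\eps^m$. The
$A^{(j)}$ become testing families $A^{(j)}_\la$ at $x_j$ (set them equal
to $0$ for $\la>1$). By \eqref{smear} and \eqref{cut},
$$
 u(h_{\la,\kk})=t^{-n}\int h_{\la,\kk}(\yy)\,
 \varphi\big(\alpha_{y_1}(A^{(1)}_\la)\cdots
 \alpha_{y_n}(A^{(n)}_\la)\big)\,d\yy+O(\la^N)
$$
uniformly in $\kk\in V$. The integral is $O^\infty(\la)$ by \eqref{ACS},
while $t^{-n}$ is a fixed power of $\la$. Thus
$\sup_{\kk\in V}|u(h_{\la,\kk})|=O(\la^N)$. As $h$ and $V$ do not depend
on $N$, this is \eqref{WF}.
\end{proof}

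\noindent
{\it Remarks.} (i) The choice of cut-off matters. The function
$\mu/(1+\mu^2)$ behind the approximants of \cite{V1} differs from $\mu$
at third order. It gives \eqref{cheb} only for $p\le3$, and hence degree
at most $n-j+3$ for the $j$-th term. That is too small as soon as
$j\ge3$.

\smallskip\noindent
(ii) A variant of the theorem is stated without proof in
\cite[Sec.~5]{V1}. There the $\cA(\cO)$ are $C^*$-algebras, the field is
affiliated to the $\cA(\cO)''$, and
$\int g(z)\alpha_z(A)\,dz\in\cA(\cO)$ whenever $A\in\cA(\cO_1)''$,
$g\in\cD(\cO_2)$ and $\cO_1+\cO_2\subset\cO$. To cover it, use the
contractions
$\int\rho_\eps(z)\alpha_z(A^{(j)})\,dz\in\cA(2\la\cO+x_j)$ as testing
families. This has the effect of replacing $F=h_{\la,\kk}$ by
$F*\rho_\eps^{\otimes n}$ in the last integral. The proof goes through
on enlarging $\supp h$ by $\overline{\cO}^{\,n}$ and applying
\eqref{smear} to both $F$ and $F*\rho_\eps^{\otimes n}$.

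\section{Spectrum condition and scaling limits}

No field is involved in this section. We begin with the upper bound that
complements Theorem \ref{thm}. Suppose that $\cA$ acts non-degenerately
on a Hilbert space and that $\alpha_y$ is implemented by
$U(y)=e^{iP\cdot y}$, where the spectrum of $P$ lies in the closed
forward lightcone $\overline V_+$. As in \cite{V1}, $U(y)$ is taken in
$\cA''$. Let $\varphi$ be a normal functional that is strongly
$C^\infty$. Of this property we need only that
$(x,y)\mapsto\varphi(U(x)AU(-y))$ is smooth for each $A\in\cA$. Put
$k^{[j]}=k_j+\dots+k_n$ and
$$
 \cV_n:=\{\kk:\ k^{[1]}=0,\ \ k^{[j]}\in\overline V_+\text{ for }
 2\le j\le n\}.
$$

\begin{Prop}[{\cite[Prop.~4.1]{V1}}]\label{upper}
Under these assumptions,
$ACS^n(\varphi)\subset\bR^{dn}\times(\cV_n\setminus\{0\})$ for every
$n\in\bN$.
\end{Prop}

The proof in \cite{V1} estimates Fourier transforms in $n+1$ vector
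variables and then applies H\"ormander's pull-back theorem. (For pair
correlations of ground and KMS states there is a direct argument in
\cite[Prop.~2.1]{SV}.) It suffices to integrate by parts in one
direction.

\begin{proof}
Let $\ks\notin\cV_n$. If $\xi^{[1]}\ne0$, put $j=1$ and $a=-\xi^{[1]}$.
Otherwise $\xi^{[j]}\notin\overline V_+$ for some $j\ge2$, and
separating this point from the convex cone gives $a\in\bR^d$ with
$a\cdot\xi^{[j]}<0$ and $a\cdot P\ge0$. In both cases there are $c>0$
and a neighbourhood $V$ of $\ks$ such that
$\kappa:=-\la^{-1}a\cdot k^{[j]}\ge c/\la$ for $\kk\in V$.

For any $h$ and any testing families, the integrand in \eqref{ACS} is
the pairing $\langle\sigma(\yy),G_0(\yy)\rangle$ of
\begin{align*}
 \sigma(\yy)&:=h(\yy)\,\varphi(U(y_1)\,\cdot\,U(-y_n))\in(\cA'')_*,\\
 G_0(\yy)&:=e^{-i\la^{-1}\kk\cdot\yy}A^{(1)}_\la U(y_2-y_1)A^{(2)}_\la
 \cdots U(y_n-y_{n-1})A^{(n)}_\la\in\cA''.
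\end{align*}
The map $\sigma$ is smooth in norm. Indeed, a weak-$*$ smooth map into
$\cA^*$ is norm smooth by Taylor's formula and uniform boundedness, and
$(\cA'')_*$ embeds isometrically in $\cA^*$ by Kaplansky's density
theorem.

Let $\partial=\sum_{l\ge j}a\cdot\nabla_{y_l}$. In $G_0$ it acts only on
the phase and, if $j\ge2$, on $U(y_j-y_{j-1})$. For $j=1$ put
$G_N=(i\kappa)^{-N}G_0$. For $j\ge2$ define $G_N$ by inserting
$(i\kappa+ia\cdot P)^{-N}$ next to $U(y_j-y_{j-1})$ in $G_0$. Then
$\partial G_N=G_{N-1}$ strongly, and $\|G_N\|\le C\kappa^{-N}$. Hence,
uniformly in $\kk\in V$,
\[
 \int\langle\sigma,G_0\rangle\,d\yy
 =(-1)^N\int\langle\partial^N\sigma,G_N\rangle\,d\yy=O(\la^N).\qedhere
\]
\end{proof}

We turn to scaling limits in the sense of Buchholz and Verch \cite{BV}.
Now the only assumption on the net of Section 2 is that
$y\mapsto\alpha_y(A)$ is norm continuous for each $A\in\cA$. A testing
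family $B$ at $x$ will be called a {\em local element} if
\begin{equation}\label{cont}
 \sup_\la\|\alpha_{\la y}(B_\la)-B_\la\|\to0\quad\text{as }y\to0.
\end{equation}
The scaling algebra $\cAu_x$ is the completion of the algebra of local
elements in the supremum norm. Translations act on it by
$(\au_yB)_\la=\alpha_{\la y}(B_\la)$. Let $\omega$ be a state on $\cA$.
Let $\omega_0$ be any weak-$*$ limit point, as $\la\to0$, of the states
$B\mapsto\omega(B_\la)$, and let $(\pi_0,\cH_0,\Omega_0)$ be its GNS
representation. Put
$$
 \Gamma:=\{\ks:\ (x,x;\ks)\in ACS^2(\omega)\}.
$$

\begin{Thm}[{\cite[Thm.~4.4]{V1}}]
(a) If $\Gamma\subset\cV_2$, then $\omega_0$ is a translation invariant
vacuum state. That is, it is invariant under $\au$, and the Fourier
transform of $y\mapsto\omega_0(A^*\au_yB)$ is supported in
$\overline V_+$ for all $A,B\in\cAu_x$.

\noindent
(b) If $\Gamma=\emptyset$ and the algebras of spacelike separated double
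cones commute, then $\pi_0(\cAu_x)$ is Abelian.
\end{Thm}

We take the scaling limit before estimating anything, which dispenses
with the changes of cut-off function in \cite{V1}. The last step of each
part is the one used there.

\begin{proof}
For a local element $B$ put $v_B(y)=\pi_0(\au_yB)\Omega_0$ and
$W(\yy)=\langle v_B(y_1),v_B(y_2)\rangle$. Let $0\ne\ks\notin\Gamma$,
with $h$ and $V$ as in \eqref{ACS}. The functions
$$
 W_\la(\yy):=h(\la\yy)\,
 \omega\big(\alpha_{\la y_1}(B_\la^*)\alpha_{\la y_2}(B_\la)\big),
 \qquad\la\le1,
$$
are uniformly bounded, and equicontinuous by \eqref{cont}. Along the
subnet defining $\omega_0$ they tend to $W$ pointwise, hence locally
uniformly and as tempered distributions. But $\widehat W_\la(\kk)$ is
$\la^{-2d}$ times an integral of the form \eqref{ACS}, so it tends to
$0$ uniformly on $V$. Thus $\supp\widehat W\subset\Gamma\cup\{0\}$. For
$g\in\cD(\bR^d)$ and $g^*(p)=\overline{g(-p)}$ we have
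$$
 \Big\|\int\widehat g(y)\,v_B(y)\,dy\Big\|^2=\widehat W(g^*\otimes g).
$$
Therefore $\widehat v_B$ is supported in $\overline V_+$ in case (a),
and in $\{0\}$ in case (b). Recall that a bounded continuous function
whose Fourier transform is supported in $\{0\}$ is constant.

(a) The support property follows from
$\omega_0(A^*\au_yB)=\langle\pi_0(A)\Omega_0,v_B(y)\rangle$ and the
density of the local elements. For $B=B^*$ the function
$\omega_0(\au_yB)=\langle\Omega_0,v_B(y)\rangle$ is real. Its Fourier
transform is then supported in
$\overline V_+\cap-\overline V_+=\{0\}$, which gives invariance.

(b) All $v_B$ are constant. So for local elements $A,B$,
$$
 \pi_0(\au_yB)\pi_0(A)\Omega_0=v_{B\au_{-y}A}(y)
 =\pi_0(B)v_A(-y)=\pi_0(B)\pi_0(A)\Omega_0,
$$
whence $\pi_0(\au_yB)=\pi_0(B)$. For large spacelike $y$ the elements
$\au_yB$ and $A$ commute. Hence so do $\pi_0(B)$ and $\pi_0(A)$.
\end{proof}

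\section{Summary and outlook}

The $n$-point distributions of an affiliated field are the leading
terms, at $f=0$, of the correlation functions of the local contractions
$T(f)$, and the remainder is controlled by the $(2n+2)$-point
distribution. The comparison theorem follows from this fact and the mean
value theorem. Nothing in the proof changes if the $n$ factors are
different hermitean fields satisfying (i)--(iii) on a common invariant
domain.

Translations play no role in Lemma \ref{lem}. It holds with the same
proof for an affiliated scalar field on a manifold, and so may be of use
for the curved spacetime versions of the asymptotic correlation spectrum
discussed in \cite{V2}. We have not considered the question of when the
inclusion \eqref{main} is proper, nor the separate result on singular
supports in \cite[Prop.~5.3]{V1}.

\end{document}
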